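\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\oW}{\overline{W}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Curves and the supports of principal divisors]{A curve is determined by the supports of its principal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth projective complex curve of genus at least two can be recovered, as a scheme, from the knowledge of which finite sets of its points are supports of principal divisors. This removes the multiplicities from Zilber's theorem on a curve and its abstract Jacobian. For affine curves of genus at least two, we prove that the poset of radicals of principal ideals determines the coordinate ring up to the primes of finite order in the class group, and that every homeomorphism between the Golomb spaces of two such rings is a ring isomorphism multiplied by a unit. The results hold over every uncountable algebraically closed field of characteristic zero.
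\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a Dedekind domain. For a nonzero $x\in R$, let $V(x)$ be the set of maximal ideals containing $x$, and let $\V(R)$ be the family of all the sets $V(x)$, ordered by inclusion. This poset remembers which primes can make up the factorization of an element, and forgets the exponents. Spirito \cite{sp} met it while studying the \emph{Golomb space} $G(R)$, that is, $R\setminus\{0\}$ with the topology generated by the cosets $a+I$ with $I\neq 0$ and $aR+I=R$. He proved that $\V(R)$ is an invariant of $G(R)$ and asked how much of $R$ can be read from it; he later showed that it determines the rank of the class group \cite{sp-rad}.

His goal was the isomorphism problem of Clark, Lebowitz-Lockard and Pollack \cite{clp}. In the form given in \cite{sp}, it asks whether a homeomorphism $G(R)\to G(S)$, for Dedekind domains with infinitely many maximal ideals, must be a ring isomorphism multiplied by a unit. This holds for the self-homeomorphisms of $G(\Z)$ \cite{sp} and of $G(K[X])$ for certain fields $K$ of positive characteristic \cite{sp-pol2}; see also \cite{bst,sp-pol}. In these cases the class group is trivial, and $\V(R)$ knows only the number of primes.

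The same poset appears in the reconstruction of varieties. By a theorem of Koll\'ar, Lieblich, Olsson and Sawin \cite{klos}, a normal projective variety of dimension at least two over an uncountable field of characteristic zero is determined by its Zariski topology. For a curve the topology is cofinite and more data are needed. The known substitute is a theorem of Zilber \cite{zilber}, which settled a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{bkt}: a curve of genus at least two is determined by the abstract group of points of its Jacobian, together with the subset of points of the curve. It has been extended to subvarieties of semiabelian varieties \cite{ch} and to generalized Jacobians \cite{cdh}. These results start from the group law; for a curve, this means knowing the zeros and poles of every function with their exact orders. The two subjects thus lead to one question.

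\smallskip

\textbf{Problem.} Is a curve determined by the sets of zeros and poles of its functions, when their orders are not given?

\smallskip

We answer it affirmatively for curves of genus at least two over $\mathbb{C}$, and more generally over any uncountable algebraically closed field of characteristic zero. A bijection between two such projective curves that preserves the supports of principal divisors agrees, up to torsion in the Jacobian, with an isomorphism of schemes (Theorem \ref{teor:proj}). It is not even necessary to tell zeros from poles. If $R$ is the coordinate ring of an affine curve of this kind, the abstract poset $\V(R)$ determines the ground field, the function field, and the ring obtained from $R$ by inverting the primes of finite order in the class group (Theorem \ref{teor:V}). We deduce a positive solution of the isomorphism problem for these rings (Theorem \ref{teor:golomb}). Supports do not determine curves of genus one, nor curves over $\overline{\mathbb{F}}_p$. We do not settle the case of countable fields such as $\overline{\Q}$, nor that of the other fields of positive characteristic.

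As in \cite{klos}, the plan is to pass from relations known up to scalars to linear equivalence; intersection theory, which is used there for this step, is not available on a curve. Section \ref{sect:lin} recovers the rational Picard group, with each point known only up to a scalar. In this group a generic class has countably many expressions as a combination of $g$ points. They are grouped into fibres of maps $C^g\to J$, and the sum over a fibre satisfies one additional linear relation. Section \ref{sect:mon} shows that, for suitable maps, such a relation must involve the whole fibre. The size of the fibres then gives the missing scalars (Section \ref{sect:mult}), and membership in a fibre gives linear equivalence (Section \ref{sect:eq}). Section \ref{sect:main} applies Zilber's theorem and proves the main results. The idea of recognizing a full fibre by its trace is that of the trace test of numerical algebraic geometry \cite{svw}, and our use of tangent hyperplanes goes back to Andreotti's proof of Torelli's theorem \cite{andreotti}.

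\section{Supports and linear relations}\label{sect:lin}
From now on, $k$ is an uncountable algebraically closed field of characteristic zero, and varieties are identified with their $k$-points. Let $C$ be a smooth connected projective curve over $k$, with genus $g$ and Jacobian $J$. If $C$ is hyperelliptic, $\iota$ is its hyperelliptic involution. Let $\Sigma\subset C$ be a finite set, possibly empty, and put
\[
U:=C\setminus\Sigma,\qquad W:=\Pic(U)\otimes\Q.
\]
The class in $W$ of a divisor $D$ of $C$ is $[D]$; the points of $\Sigma$ have class $0$. For $A\subseteq U$, we write $\spn{A}$ for the span of the classes of its points and $\rk A$ for $\dim\spn{A}$. The symbols $k',C',g',\ldots$ denote a second set of data of the same kind.

Fix a model of $C$ over a countable subfield of $k$ over which the points of $\Sigma$ and a point $O$ are defined. A \emph{base field} is a countable algebraically closed subfield $k_0\subset k$ containing that field. We regard a divisor $D$ as the point $D-(\deg D)O$ of $J$; in particular, $C\subseteq J$ when $g\geq 1$. Given $k_0$, set
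\[
\oW:=J(k)/J(k_0)=W/\spn{U(k_0)}.
\]
This is a $\Q$-vector space, and equality in it is written $\equiv$. The \emph{locus} of a point is the smallest closed $k_0$-subvariety containing it. A point of an irreducible $k_0$-variety is \emph{generic} if its locus is the whole variety. Whether a point of $J$ is generic depends only on the subspace it spans in $\oW$.

\begin{lemma}\label{lemma:gen}
Let $g\geq 1$, and let $k_0$ be a base field.
\begin{enumerate}[(a)]
\item\label{gen:sum} For nonzero $b_i\in\Q$, the element $\sum_{i=1}^gb_iP_i$ is generic if and only if $(P_1,\ldots,P_g)$ is generic in $C^g$.
\item\label{gen:tang} If $\sum_{i=1}^nc_iP_i\equiv 0$ with nonzero $c_i\in\Q$, and the locus of $(P_1,\ldots,P_n)$ has dimension $t$, then the tangent lines to $C$ at the $P_i$ span a subspace of $T_0J$ of dimension at most $n-t$.
\item\label{gen:two} If $g\geq 2$, two distinct generic points $P,Q\in C$ are linearly dependent in $\oW$ if and only if $C$ is hyperelliptic and $Q=\iota P$. In this case $Q\equiv -P$.
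\item\label{gen:unif} Let $X_1+\cdots+X_d$ be a generic member of a base-point-free linear system, defined over $k_0$, that maps $C$ birationally onto its image. Then the $X_i$ are distinct generic points, and $\sum c_iX_i\equiv 0$ only if all the $c_i$ are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
We may clear denominators. The image of the differential of $(P_i)\mapsto\sum c_iP_i$ is the span of the tangent lines, which are the images of the $P_i$ under the canonical map. For $n=g$ this differential is generically invertible, which gives \ref{gen:sum}. In \ref{gen:tang} it kills the tangent space of the locus. Part \ref{gen:two} follows from \ref{gen:tang} with $n=2$.

In \ref{gen:unif} the system has dimension at least $2$, so some two of the $X_i$ are algebraically independent. The monodromy of the hyperplane sections is the full symmetric group \cite[Ch.~III, \S1]{acgh}; hence any two are independent, and $X_i\not\equiv X_j$ for $i\neq j$. Applying a transposition to a relation and subtracting, we get $(c_i-c_j)(X_i-X_j)\equiv 0$.
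\end{proof}

To describe arbitrary vectors of $W$ through points, we use the following notion.
\begin{defin}
A \emph{sunflower} at a nonzero $w\in W$ is a sequence of finite sets $B_1,B_2,\ldots\subset U$ such that $w\in\spn{B_n}$ for all $n$ and the sum of the spaces $\spn{B_n}/\Q w$ in $W/\Q w$ is direct.
\end{defin}

Directness implies that, for every finite-dimensional $E\subset W$,
\begin{equation}\label{eq:sun}
E\cap\spn{B_n}\subseteq\Q w\quad\text{for all large }n.
\end{equation}

\begin{lemma}\label{lemma:sun}
Let $g\geq 1$.
\begin{enumerate}[(a)]
\item\label{sun:ex} There is a sunflower at every nonzero $w\in W$. If $\Sigma\neq\emptyset$, it can be chosen with each $\sum_{P\in B_n}[P]$ a positive multiple of $w$.
\item\label{sun:sep} Every finite-dimensional subspace $E$ of $W$ is the intersection of the spaces $\spn{A}$, with $A$ finite, that contain it.
\end{enumerate}
\end{lemma}
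\begin{proof}
\ref{sun:ex} Let $[D]$ be a positive multiple of $w$. Given $B_1,\ldots,B_{n-1}$, take a base field $k_0$ over which their points and $D$ are defined. Let $X$ be a point of $\Sigma$, or a generic point if $\Sigma=\emptyset$. For large $d$, take a member $\sum X_i$ of $|D+dX|$ that is generic over $\overline{k_0(X)}$, and let $B_n$ consist of the $X_i$ and, if $\Sigma=\emptyset$, of $X$. Then $w\in\spn{B_n}$. If $\sum c_i[X_i]+c[X]\in\spn{U(k_0)}$, the $c_i$ are equal by Lemma \ref{lemma:gen}\ref{gen:unif}, and the vector is $c_1[D]+(c+c_1d)[X]$. The last term vanishes, since either $[X]=0$ or $X\not\equiv 0$. Thus $\spn{B_n}\cap\spn{U(k_0)}=\Q w$.

\ref{sun:sep} Let $v\notin E$, and let $(B_n)$ be a sunflower at some $w\in E$. By \eqref{eq:sun} applied to $E+\Q v$, we have $v\notin E+\spn{B_n}$ for large $n$. Enlarging the space in this way once for each vector of a basis of $E$, we find a finite $A$ with $E\subseteq\spn{A}$ and $v\notin\spn{A}$.
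\end{proof}

\begin{defin}
A \emph{similarity} is a pair formed by a bijection $\phi:U\to U'$ and a linear isomorphism $\Phi:W\to W'$ such that $\Phi[P]=\lambda_P[\phi P]$, with $\lambda_P\in\Q^\times$, for every $P\in U$. It is \emph{positive} if all the $\lambda_P$ can be taken positive.
\end{defin}

\begin{prop}\label{prop:lin}
Let $g\geq 1$. A bijection $\phi:U\to U'$ that preserves the rank of every finite set is part of a similarity.
\end{prop}
\begin{proof}
Since $W$ has infinite dimension, so does $W'$, and $g'\geq 1$. Let $(B_n)$ be a sunflower at $w$, and put $E_n:=\spn{\phi B_n}$. The dimension of the intersection of two spans can be computed from ranks. Hence, for $m<n$, both $E_n\cap E_m$ and $E_n\cap(E_1+\cdots+E_{n-1})$ are lines, and so they are the same line $\ell_n$. For $n\geq 3$ we get $\ell_n\subseteq E_1\cap E_2=\ell_2$. Therefore $(\phi B_n)$ is a sunflower at some $w'$.

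By \eqref{eq:sun}, $w\in\spn{A}$ if and only if $\spn{A}\cap\spn{B_n}\neq 0$ for all $n$, and likewise for $w'$. Thus, for every finite $A$,
\[
w\in\spn{A}\iff w'\in\spn{\phi A}.
\]
By Lemma \ref{lemma:sun}\ref{sun:sep} and symmetry, this condition defines a bijection between the lines of $W$ and those of $W'$, and three lines lie in a plane if and only if their images do. By the fundamental theorem of projective geometry the bijection comes from a linear isomorphism $\Phi$. Taking $A=\{P\}$ shows that $(\phi,\Phi)$ is a similarity.
\end{proof}

When $\Sigma,\Sigma'\neq\emptyset$, we set $R:=\mathcal{O}(U)$ and $S:=\mathcal{O}(U')$. A finite set $\Delta\subset U$ belongs to $\V(R)$ exactly when $\sum_{P\in\Delta}c_P[P]=0$ for some positive rational numbers $c_P$. The next proof begins by recovering the primes from the poset; compare \cite{sp-rad}.

\begin{prop}\label{prop:poset}
Let $g\geq 1$. Every order isomorphism $\V(R)\to\V(S)$ has the form $\Delta\mapsto\phi\Delta$ for a positive similarity $(\phi,\Phi)$.
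\end{prop}
\begin{proof}
The join in $\V(R)$ is the union. An ideal of this semilattice (a nonempty lower set closed under joins) consists of all the $\Delta$ contained in the union of its members. Hence a proper ideal lies in some $\mathcal{I}_P:=\{\Delta\mid P\notin\Delta\}$. The $\mathcal{I}_P$ are proper and pairwise incomparable, so they are the maximal ideals. This gives a bijection $\phi:U\to U'$ inducing the isomorphism. Not every singleton lies in $\V(R)$; so the same holds in $\V(S)$, and $g'\geq 1$.

For $\Delta\in\V(R)$, the elements of $\V(R)$ below $\Delta$ correspond to the faces of the cone $\{c\in\Q_{\geq 0}^\Delta\mid\sum c_P[P]=0\}$. Its dimension $|\Delta|-\rk\Delta$ is therefore the height of $\Delta$, and $\rk\phi\Delta=\rk\Delta$. We claim that, for every finite $A$,
\[
\rk A=\min\{\rk\Delta_1+\rk\Delta_2-\rk(\Delta_1\cup\Delta_2)\mid A\subseteq\Delta_i\in\V(R)\}.
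\]
The number in braces is $\dim(\spn{\Delta_1}\cap\spn{\Delta_2})\geq\rk A$. Let $w:=-\sum_{P\in A}[P]$. If $w=0$, then $A\in\V(R)$. Otherwise, take a sunflower at $w$ as in Lemma \ref{lemma:sun}\ref{sun:ex}; by \eqref{eq:sun}, equality holds for $\Delta_1=A\cup B_1$ and $\Delta_2=A\cup B_n$ with $n$ large. So $\phi$ preserves ranks, and Proposition \ref{prop:lin} provides $\Phi$.

Let $[P],[Q]$ be independent, and take such a sunflower at $w:=-[P]-[Q]$. For large $n$, a positive relation on the image of $\{P,Q\}\cup B_n$ gives $c,d>0$ with
\[
c\lambda_P^{-1}[P]+d\lambda_Q^{-1}[Q]\in\spn{P,Q}\cap\spn{B_n}=\Q w.
\]
Thus $\lambda_P$ and $\lambda_Q$ have the same sign. It follows that the sign is the same for all points with nonzero class, and we replace $\Phi$ by $-\Phi$ if necessary.
\end{proof}

\section{Monodromy and traces}\label{sect:mon}
In this section $g\geq 2$, a base field $k_0$ is fixed, and a \emph{form} is a regular $1$-form on $J$.

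\begin{defin}
A \emph{test curve} is a smooth connected projective curve $Z$ of genus at least $2$, with a morphism $\xi:Z\to J$, both defined over $k_0$, such that:
\begin{enumerate}[(T1)]
\item $\xi^*\omega\neq 0$ for every nonzero form $\omega$, and the $\xi^*\omega$ have no common zero;
\item if $z,\tilde z\in Z$ are generic and $\xi(z)\equiv\xi(\tilde z)$, then $z=\tilde z$.
\end{enumerate}
\end{defin}

By Lemma \ref{lemma:gen}\ref{gen:two}, $C$ is a test curve. Fix test curves $(Z_i,\xi_i)$ for $1\leq i\leq g$. For a vector $a$ of positive integers, define
\[
F_a:Z_1\times\cdots\times Z_g\longrightarrow J,\qquad z\longmapsto\sum a_i\xi_i(z_i).
\]
By (T1), independent generic points of the factors impose independent conditions on forms, so $F_a$ is generically finite. Its Jacobian determinant is $a_1\cdots a_g\det(\xi_i^*\omega_j(z_i))$, where the $\omega_j$ are a basis of forms. Hence its ramification divisor $\Ram$ does not depend on $a$.

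\begin{lemma}\label{lemma:ram}
The divisor $\Ram$ is reduced. Moreover:
\begin{enumerate}[(a)]
\item\label{ram:form} at a generic point $y$ of a component of $\Ram$, the image of $dF_a$ is the kernel of a form $\omega_y$, which does not depend on $a$ and is generic in the projective space of forms;
\item\label{ram:tang} if $x$ is a generic point of a prime divisor $B\subset J$ and $y\in\Ram\cap F_a^{-1}(x)$, then $y$ is generic in a component of $\Ram$ and $\ker\omega_y=T_xB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ be as in \ref{ram:form}. For some $i$, the $y_j$ with $j\neq i$ are algebraically independent. Up to a scalar, there is exactly one nonzero form $\omega_y$ whose pullbacks vanish at these $g-1$ points. The points are algebraic over it, so it is generic. As a function of the $i$th coordinate, the determinant is a nonzero multiple of $\xi_i^*\omega_y$, which has simple zeros by (T1) and Bertini's theorem. This proves \ref{ram:form} and that $\Ram$ is reduced.

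In \ref{ram:tang}, the locus of $y$ has dimension $g-1$ and dominates $B$. By generic smoothness, the image of $dF_a$ at $y$ contains the hyperplane $T_xB$.
\end{proof}

For a generic form $\omega$, let $H_\omega$ be the finite set of the $y$ such that $\xi_i^*\omega$ vanishes at $y_i$ for all $i$. By (T1), each of these $y_i$ is generic in $Z_i$. We call $a$ \emph{admissible} if
\begin{enumerate}[(1)]
\item $F_a$ is surjective on fundamental groups, and
\item $F_a(y)\not\equiv F_a(\tilde y)$ for distinct $y,\tilde y\in H_\omega$.
\end{enumerate}
Condition (2) is independent of $\omega$, since all generic forms are conjugate over $k_0$. By (T2), it holds for $a$ outside finitely many hyperplanes. On $C^g$, condition (1) holds when $\gcd(a_1,\ldots,a_g)=1$. In general the image of $\pi_1(Z_i)$ has finite index by (T1), so (1) holds when the $a_i$ are distinct large primes. Such vectors are Zariski dense, and so admissible vectors exist.

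Let now $a$ be admissible and $w\in J$ generic. Put
\[
\Omega:=F_a^{-1}(w),\qquad K:=k_0(w),\qquad G:=\Gal(\overline{K}/K),
\]
where $\overline{K}\subset k$. We view $K$ as the function field of $J$ over $k_0$.

\begin{prop}\label{prop:mon}
The set $\Omega$ has at least two elements, and:
\begin{enumerate}[(a)]
\item\label{mon:in} if a prime divisor $B\subset J$ is the image of a component of $\Ram$, an inertia group at $B$ acts on $\Omega$ as the group generated by a transposition;
\item\label{mon:sym} $G$ acts on $\Omega$ as the full symmetric group;
\item\label{mon:ind} for distinct $z,\tilde z\in\Omega$ and every $i$, the point $(z_i,\tilde z_i)$ is generic in $Z_i\times Z_i$.
\end{enumerate}
\end{prop}
\begin{proof}
There is no dominant rational map from $J$ to a curve of genus at least $2$. Hence no coordinate is constant on $\Omega$, and $|\Omega|\geq 2$.

\ref{mon:in} The map $F_a$ is finite near a generic point $x$ of $B$. By Lemma \ref{lemma:ram}, all the ramification points over $x$ lie in the same $H_\omega$. By (2) there is only one of them, and its ramification index is $2$ because $\Ram$ is reduced.

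\ref{mon:sym} The inertia groups at the prime divisors of $J$ generate a normal subgroup of the transitive group induced by $G$. By purity of the branch locus, its orbits correspond to a connected finite \'etale cover of $J$ through which $F_a$ factors. By (1), there is one orbit. A transitive group generated by transpositions is the symmetric group.

\ref{mon:ind} By \ref{mon:sym}, all pairs of distinct elements of $\Omega$ have the same locus. The proof of \ref{mon:sym} shows that there is a divisor $B$ as in \ref{mon:in}; let $y$ be the ramification point over its generic point. Two sheets meet at $y$, so $(y,y)$ lies in the locus of $(z,\tilde z)$. Since $y_i$ is generic, the locus of $(z_i,\tilde z_i)$ contains the diagonal. It is not the diagonal, because the $i$th coordinate is not constant on $\Omega$. Hence it is the whole surface.
\end{proof}

Let $\St$ be the standard representation of $\Sym(\Omega)$ over $\Q$, regarded as a nontrivial irreducible representation of $G$. The group $G$ acts with finite orbits on the vector space $J(\overline{K})/J(k_0)$, which is thus semisimple. We denote by $\pr$ the projection onto its $\St$-isotypic component. Note that $\pr$ kills the invariant vectors.

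\begin{prop}\label{prop:test}
Let $\Lambda\subseteq\Omega$ be nonempty. For each $z\in\Lambda$, take an index $i(z)$ and a number $c_z\in\Q^\times$. If
\[
\pr\Bigl(\sum_{z\in\Lambda}c_z\,\xi_{i(z)}(z_{i(z)})\Bigr)=0,
\]
then $\Lambda=\Omega$.
\end{prop}
\begin{proof}
Otherwise, take $z\in\Lambda$ and $\tilde z\in\Omega\setminus\Lambda$, and let $i:=i(z)$. Apply an element of $G$ inducing the transposition of $z$ and $\tilde z$, and subtract: then $\pr$ kills $\xi_i(z_i)-\xi_i(\tilde z_i)$. This vector lies in the image of $\St\subset\Q[\Omega]$ under an equivariant map, so it is fixed by $\pr$ and must be zero. This contradicts (T2) and Proposition \ref{prop:mon}\ref{mon:ind}.
\end{proof}

On the other hand, a full fibre does satisfy a relation. It is important for us that its coefficients are rational numbers, rather than arbitrary endomorphisms of $J$.

\begin{prop}\label{prop:trace}
Let $F:C^{gm}\to J^m$ be a generically finite map given by an integer matrix, and let $w=(w_1,\ldots,w_m)$ be generic. For every $i$, the sum $\sum_{z\in F^{-1}(w)}z_i$ lies in the subspace $\Q w_1+\cdots+\Q w_m$ of $\oW$. The degree of $F$ depends only on $g$ and on the matrix; the degree of $F_a:C^g\to J$ is $g!\prod a_i^2$.
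\end{prop}
\begin{proof}
The sum defines a rational map $J^m\to J$ over $k_0$, which is a translate of a homomorphism $\alpha$. Embed $k_0$ in $\mathbb{C}$, and let $H:=H^1(J,\Q)$. Summing over the local sections of $F$, we get
\[
\int_{J^m}\alpha^*\omega\wedge\eta=\int_{C^{gm}}p_i^*\omega\wedge F^*\eta
\]
for $\omega\in H$ and $\eta\in H^{2gm-1}(J^m,\Q)$, where $p_i$ is the projection. The group $\mathrm{Sp}(H)$ acts on the cohomology of all powers of $J$, compatibly with the maps given by integer matrices. It fixes the fundamental class of $J$ and the class of $C$ in $H_2(J,\Q)$, which is the symplectic form. The formula thus shows that $\alpha^*:H\to H^m$ is equivariant. As $H$ is absolutely irreducible, the components of $\alpha$ are scalars.

The degree is computed in the same way from the symplectic space $H$ and the matrix. Finally, $F_{(1,\ldots,1)}$ has degree $g!$, and passing to $F_a$ multiplies the Jacobian determinant by $\prod a_i$, hence the degree by $\prod a_i^2$.
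\end{proof}

\section{The multiplicities}\label{sect:mult}
Fix a similarity $(\phi,\Phi)$, with $g\geq 2$. We want to show that the numbers $\lambda_P$ are essentially constant.

A pair of base fields $(k_0,k_0')$ is \emph{matched} if $\phi(U(k_0))=U'(k_0')$. By enlarging the two fields alternately, we see that any two countable subsets of $k$ and $k'$ lie in a matched pair. We fix a matched pair $(k_0,k_0')$; later ones will contain it. Then $\Phi$ induces an isomorphism $\oW\to\oW'$. The points outside $C(k_0)$, or outside $C'(k_0')$, will be called \emph{good}.

A tuple of points, or their sum as a divisor, is \emph{bigeneric} if the tuple is generic over $k_0$ and its image under $\phi$ is generic over $k_0'$. A bigeneric tuple defined over a larger matched pair $(k_2,k_2')$ stays bigeneric when we add any point outside $C(k_2)$.

\begin{lemma}\label{lemma:genus}
We have $g=g'$, and $C$ is hyperelliptic if and only if $C'$ is. In the hyperelliptic case, $\phi\iota P=\iota\phi P$ and $\lambda_{\iota P}=\lambda_P$ for every good $P$.
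\end{lemma}
\begin{proof}
Every element of $\oW$ is a sum of at most $g$ good points. So a generic element of $\oW'$ is a combination of at most $g$ points, and $g'\leq g$. By symmetry, $g=g'$. The other claims follow from Lemma \ref{lemma:gen}\ref{gen:two}.
\end{proof}

For a good point $P$, set $P^*:=\iota\phi P$ and $\mu_P:=-\lambda_P$ if the curves are hyperelliptic and $\lambda_P<0$; otherwise, set $P^*:=\phi P$ and $\mu_P:=\lambda_P$. Then $P\mapsto P^*$ is a bijection between good points, and
\[
\Phi(P)\equiv\mu_PP^*.
\]
We extend the notation to tuples and divisors. Replacing $\phi P$ by $P^*$ does not change the matched pairs or the bigeneric tuples.

The hyperelliptic case needs two more lemmas. A \emph{contraction} of $b\in\Q_{>0}^g$ is a multiset obtained from its entries by replacing two of them, $b_i$ and $b_j$, with $b_i+b_j$ or with $|b_i-b_j|$. We say that $a$ is \emph{spread} if the $g^2$ numbers $a_i$, $a_i+a_j$, $|a_i-a_j|$ (where $i<j$) are distinct. This holds outside finitely many hyperplanes.

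\begin{lemma}\label{lemma:contr}
If $a$ is spread and every contraction of $a$ is a contraction of $b$, then $b$ is a permutation of $a$.
\end{lemma}
\begin{proof}
The vector $a$ has $g(g-1)$ distinct contractions, which is the maximum; so the two lists coincide. The contractions formed with a sum are those with the largest total. Order both vectors increasingly. If $g=2$, they have the same sum and the same difference. Let $g\geq 3$, and consider the maxima of the contractions formed with a sum. The two largest are $b_{g-1}+b_g$ and $b_{g-2}+b_g$. Comparing the contractions with the largest maximum, we get $b_i=a_i$ for $i\leq g-2$ and $b_{g-1}+b_g=a_{g-1}+a_g$. The second largest maximum gives $b_g=a_g$.
\end{proof}

\begin{lemma}\label{lemma:hyp}
Let $C$ be hyperelliptic, let $a$ be spread and admissible for $C^g$, and let $w$, $\Omega$, $\pr$ be as in Section \ref{sect:mon}. Suppose that $w\equiv\sum_{i=1}^gb_iQ_i$ with $b\in\Q_{>0}^g$. Then the $Q_i$ are defined over $\overline{K}$, and either $\pr(Q_i)=0$ for all $i$, or a permutation of $Q$ belongs to $\Omega$.
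\end{lemma}
\begin{proof}
Let $r$ be a common denominator of the $b_i$. Then $Q$ lies in the finite $G$-set $\Omega_1:=F_{rb}^{-1}(rw+\gamma)$, for some $\gamma\in J(k_0)$. Suppose that some $\pr(Q_i)$ is nonzero. Then $\St$ occurs in $\Q[\Omega_1]$, so an element of $G$ that acts nontrivially on $\Omega$ does so on $\Omega_1$.

Let $X$ be a generic point of one of the components $\{X_i=X_j\}$, $\{X_i=\iota X_j\}$ of $\Ram$, and let $T_1,\ldots,T_{g-1}$ be its coordinates other than $X_j$. The point $x:=F_a(X)$ is a combination of the $T_l$ with nonzero coefficients, so its locus is a divisor. By Proposition \ref{prop:mon}\ref{mon:in}, inertia at this divisor acts nontrivially on $\Omega_1$. Hence there is $\tilde X\in\Ram$ with
\begin{equation}\label{eq:branch}
F_{rb}(\tilde X)=rF_a(X)+\gamma.
\end{equation}
The loci of $x$ and of $rx+\gamma$ have the same tangent hyperplane at these points. By Lemma \ref{lemma:ram}, $\omega_{\tilde X}=\omega_X$ up to a scalar, and the divisor of this form on $C$ is $\sum(T_l+\iota T_l)$. The tangent lines at the coordinates of $\tilde X$ span a hyperplane. So each pair $\{T_l,\iota T_l\}$ contains a coordinate of $\tilde X$, and exactly one pair accounts for two of them.

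The $T_l$ are linearly independent in $\oW$. Comparing the absolute values of their coefficients in \eqref{eq:branch}, for all the choices of $X$, we find that every contraction of $a$ is one of $b$. By Lemma \ref{lemma:contr}, we can reorder $Q$ so that $b=a$. Now repeat the argument with $r=1$: condition (2) and \eqref{eq:branch} give $\tilde X=X$ and $\gamma=0$. Hence $Q\in\Omega$.
\end{proof}

\begin{prop}\label{prop:mult}
The number $\mu_P$ is the same for all good points $P$.
\end{prop}
\begin{proof}
Any two good points form bigeneric pairs with a common third point. So it is enough to prove that $\mu_{P_1}=\mu_{P_2}$ when $P=(P_1,\ldots,P_g)$ is bigeneric.

Suppose first that the curves are not hyperelliptic, so that $g\geq 3$. The canonical divisor $X_1+\cdots+X_{2g-2}$ through $P_1,\ldots,P_{g-1}$ is generic. Its points are distinct and good, and $\sum\mu_{X_i}X_i^*\equiv 0$. The locus of $(X_i^*)$ has dimension at least $g-1$. By Lemma \ref{lemma:gen}\ref{gen:tang}, a nonzero form vanishes at all the $X_i^*$. Thus $\sum X_i^*$ is a canonical divisor, necessarily generic, and the $\mu_{X_i}$ are equal by Lemma \ref{lemma:gen}\ref{gen:unif}.

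Suppose now that the curves are hyperelliptic. Write $\mu_{P_i}=\mu m_i$, where the $m_i$ are positive integers with greatest common divisor $1$. Choose distinct large primes $p_i$ such that $a:=(m_1p_1,\ldots,m_gp_g)$ is spread and admissible for $C'^g$. Put
\[
w:=F_p(P),\quad w':=F_a(P^*),\quad\Omega:=F_p^{-1}(w),\quad\Omega':=F_a^{-1}(w').
\]
Both $w$ and $w'$ are generic, and $\Phi(w)\equiv\mu w'$. Each $Q\in\Omega$ consists of good points, and $w'\equiv\sum_i(p_i\mu_{Q_i}/\mu)Q_i^*$. Let $\pr$ be the projection attached to $\Omega'$. Applying $\Phi$ to the relation of Proposition \ref{prop:trace}, we obtain
\[
\pr\Bigl(\sum_{Q\in\Omega}\mu_{Q_1}Q_1^*\Bigr)=0.
\]
By Lemma \ref{lemma:hyp}, we can discard the $Q$ such that no permutation of $Q^*$ lies in $\Omega'$. The term of $P$ remains. No two elements of $\Omega$ are permutations of each other, since their coordinates are independent and the $p_i$ are distinct. So the remaining terms belong to distinct elements of $\Omega'$, and Proposition \ref{prop:test} gives $|\Omega'|\leq|\Omega|$. But $|\Omega'|=|\Omega|\prod m_i^2$, so all the $m_i$ are $1$.
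\end{proof}

\section{Linear equivalence}\label{sect:eq}
We keep the notation of the previous section, and rescale $\Phi$ so that
\begin{equation}\label{eq:star}
\Phi(P)\equiv P^*\quad\text{for every good }P.
\end{equation}
If $D\sim E$ are supported on good points, we now know that $D^*-E^*$ lies in $J'(k_0')$. To prove that it is zero, we attach a test curve to a pencil. For a divisor class $L$ of degree $g+1$, let
\[
Z_L:=\{(X,Y)\in C\times C\mid X+Y\leq D\text{ for some }D\in|L|\},
\]
and let $\xi(X,Y):=X+3Y\in J$.

\begin{lemma}\label{lemma:pencil}
Let $L,\tilde L$ be classes of degree $g+1$, each generic over $k_0$, and let $k_1$ be a base field over which they are defined.
\begin{enumerate}[(a)]
\item\label{pencil:test} $|L|$ is a pencil, and $(Z_L,\xi)$ is a test curve over $k_1$, of genus greater than $g$.
\item\label{pencil:inj} If $z\in Z_L$ and $\tilde z\in Z_{\tilde L}$ are generic over $k_1$ and $\xi(z)-\xi(\tilde z)\in J(k_1)$, then $z=\tilde z$ and $L=\tilde L$.
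\end{enumerate}
\end{lemma}
\begin{proof}
In $\oW$, the class $L$ is not a combination of $g-1$ points. Hence $L-X$ is nonspecial for every $X$, and $|L|$ is a base-point-free pencil. For the same reason, every member has at least $g$ distinct points, and none contains a divisor $X+\iota X$. Thus the map $f:C\to\mathbb{P}^1$ given by $|L|$ is simply branched, and its monodromy is the symmetric group. It follows that $Z_L$ is smooth and irreducible. Its projections $p_1,p_2$ to $C$ have degree $g$, so its genus exceeds $g$.

If $X\neq Y$, the tangent lines at $X$ and $Y$ are independent, so $d\xi\neq 0$ at $(X,Y)$. At $(X,X)$ we have $dY=-dX$, and again $d\xi\neq 0$. Since $f_*\omega=0$, we have $p_{2*}p_1^*\omega=-\omega$ and $p_{2*}\xi^*\omega=(3g-1)\omega$ for every form $\omega$. This proves (T1), while (T2) is a case of \ref{pencil:inj}.

For \ref{pencil:inj} we use an inequality in the style of Mumford \cite{mumford}. The points $z=(X,Y)$ and $\tilde z=(\tilde X,\tilde Y)$ are algebraic over each other. So their coordinates can be seen as nonconstant maps to $C$ from one smooth projective curve $T$ over $k_1$, with $\deg X=\deg Y=e$ and $\deg\tilde X=\deg\tilde Y=\tilde e$. Let $\Theta$ be a theta divisor. Then $q(u):=\deg u^*\Theta$ is a nonnegative quadratic form on the maps $T\to J$ modulo constants, and $q(X)=ge$. Hence $q(X-\tilde X)\leq 2g(e+\tilde e)$. The pullback of $\Theta$ under the difference map $C\times C\to J$ is numerically the diagonal plus $g-1$ fibres of each projection. So, if $Y\neq\tilde Y$,
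\[
q(X-\tilde X)=9q(Y-\tilde Y)\geq 9(g-1)(e+\tilde e),
\]
which is impossible for $g\geq 2$. Thus $Y=\tilde Y$, and $X=\tilde X$ by Lemma \ref{lemma:gen}\ref{gen:two}. The curves $Z_L$ and $Z_{\tilde L}$ then coincide, and their fibre over $X$ determines the class.
\end{proof}

\begin{prop}\label{prop:pencil}
If $D$ is a bigeneric divisor of degree $g+1$, then $E^*\sim D^*$ for all but countably many $E\in|D|$.
\end{prop}
\begin{proof}
Let $L,L'$ be the classes of $D,D^*$, and let $k_1,k_1'$ be the algebraic closures of $k_0(L),k_0'(L')$. Choose a vector $a$ with distinct entries that is admissible both for $Z_L\times C^{g-1}$ over $k_1$ and for $Z_{L'}\times C'^{g-1}$ over $k_1'$. Take two points $X,Y$ of $D$, and extend $D$ by $Q_2,\ldots,Q_g$ to a bigeneric tuple. Put
\[
z^0:=((X,Y),Q_2,\ldots,Q_g),\qquad w:=F_a(z^0),\qquad w':=F_a(z^{0*}).
\]
These points are generic over $k_1$ and $k_1'$, respectively. Let $\Omega,\Omega'$ be the fibres over $w,w'$, and let $G$ and $\pr$ be attached to $\Omega'$, with base field $k_1'$. For $z\in\Omega$, let $D_z\in|L|$ be the member containing the pair $z_1$. We first show that
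\begin{equation}\label{eq:fibre}
D_z^*\sim D^*\quad\text{for every }z\in\Omega.
\end{equation}

Consider the map $C^{2g}\to J^2$ given by
\[
(X_0,\ldots,X_g,Q_2,\ldots,Q_g)\longmapsto\Bigl(\sum X_i,\ a_1(X_0+3X_1)+\sum a_iQ_i\Bigr).
\]
Its fibre over the generic point $(L,w)$ maps onto $\Omega$, with $(g-1)!$ points over each element. Hence all the points occurring in $z$ and $D_z$ are good. By Proposition \ref{prop:trace}, the number $N:=|\Omega|$ depends only on $g$ and $a$, and $\sum_{z\in\Omega}z_g\in\Q L+\Q w$ in $\oW$. Applying $\Phi$, we get
\begin{equation}\label{eq:tr}
\pr\Bigl(\sum_{z\in\Omega}z_g^*\Bigr)=0.
\end{equation}

Let $L_z'$ be the class of $D_z^*$. By \eqref{eq:star}, $L_z'-L'\in J'(k_0')$, and $z^*$ is a point of $Z_{L_z'}\times C'^{g-1}$ with $F_a(z^*)=w'+\gamma$ for some $\gamma\in J'(k_0')$. The fibre $\Omega_z$ of this product over $w'+\gamma$ is a $G$-set with $N$ elements, and so is $\Omega'$.

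Suppose that $\pr(z_g^*)\neq 0$; we claim that $z^*\in\Omega'$. Indeed, $\St$ occurs in $\Q[\Omega_z]$, so $\Q[\Omega_z]\simeq\Q[\Omega']$ by counting dimensions. The action on $\Omega_z$ is thus given by an isomorphism $\Sym(\Omega')\to\Sym(\Omega_z)$ that preserves the number of fixed points. It sends transpositions to transpositions, and so it comes from a bijection. Therefore $z^*$ has the same stabilizer as some $y\in\Omega'$, and $k_1'(y)=k_1'(z^*)$. We obtain a birational map
\[
\theta:Z_{L'}\times C'^{g-1}\dashrightarrow Z_{L_z'}\times C'^{g-1}
\]
over $k_1'$, with $\theta(y)=z^*$ and $F_a\circ\theta=F_a+\gamma$. By de Franchis' finiteness theorem, a dominant rational map from a product of curves to a curve of genus at least $2$ factors through a projection. So $\theta$ is a product of isomorphisms, up to a permutation of the factors; by genus, the first factor goes to the first. Restricting $F_a\circ\theta=F_a+\gamma$ to each factor, we find, modulo $J'(k_1')$,
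\[
a_1\xi(z_1^*)=a_1\xi(y_1),\qquad a_{j(i)}z_{j(i)}^*=a_iy_i\quad(i\geq 2),
\]
where $j$ is the permutation. Lemma \ref{lemma:pencil}\ref{pencil:inj} gives $z_1^*=y_1$. Since the $a_i$ are positive and distinct, Lemma \ref{lemma:gen}\ref{gen:two} gives $j(i)=i$ and $z_i^*=y_i$. So $z^*=y\in\Omega'$.

We may thus restrict the sum in \eqref{eq:tr} to the $z$ with $z^*\in\Omega'$, among which is $z^0$. By Proposition \ref{prop:test} and $|\Omega|=|\Omega'|$, every $z^*$ lies in $\Omega'$. Then $z_1^*$ is generic over $k_1'$ on both $Z_{L'}$ and $Z_{L_z'}$, so $L_z'=L'$. This proves \eqref{eq:fibre}.

It remains to move the auxiliary points. Take $z\neq z^0$ in $\Omega$. By Proposition \ref{prop:mon}\ref{mon:ind}, $z_1$ is not algebraic over $k_0(D)$. Let $j\geq 2$ be the least index such that $z_1$ is algebraic over $k_0(D,Q_2,\ldots,Q_j)$. Let $M$ be the algebraic closure of $k_0(D,Q_2,\ldots,Q_{j-1})$, and let $(k_2,k_2')$ be a matched pair with $M\subseteq k_2$. For any $t\in Z_L\setminus Z_L(k_2)$, there is an $M$-automorphism $\tau$ of $k$ with $\tau z_1=t$. As $t$ is algebraic over $M(\tau Q_j)$, we have $\tau Q_j\notin C(k_2)$. The tuple $(Q_{j+1},\ldots,Q_g)$ is generic over $\overline{M(Q_j)}$, so $\tau$ can be chosen in such a way that $(D,\tau Q_2,\ldots,\tau Q_g)$ is bigeneric. The fibre attached to this tuple contains $\tau z$. By \eqref{eq:fibre}, the member $E$ of $|L|$ containing $t$ satisfies $E^*\sim D^*$.
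\end{proof}

\begin{prop}\label{prop:pic}
There is a degree-preserving isomorphism $\psi:\Pic(C)\to\Pic(C')$ such that $\psi(P)=P^*$ for every good $P$. It maps $C\subset\Pic^1(C)$ onto $C'$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:pencil}, two equivalent bigeneric divisors of degree $g+1$ have equivalent images. Let $P_1+\cdots+P_n\sim Q_1+\cdots+Q_n$, where all the points are good. Take a matched pair $(k_2,k_2')$ over which they are defined, and a divisor $E_0$ of degree $g$ that is bigeneric over this pair. Let $E_i$ be the unique effective divisor with
\[
E_{i-1}+P_i\sim E_i+Q_i.
\]
Then $E_n=E_0$. The class of $E_i$ is generic over $k_2$, and by \eqref{eq:star} that of $E_i^*$ is generic over $k_2'$. So both sides of the equivalence are bigeneric over $(k_0,k_0')$, and $E_{i-1}^*+P_i^*\sim E_i^*+Q_i^*$. Summing, $\sum P_i^*\sim\sum Q_i^*$. The same argument applies to the inverse bijection. Good points generate the Picard group, since every class is a difference of very ample ones; this gives $\psi$.

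Let now $P\in C(k_0)$. Take a matched pair over which $\psi(P)$ is defined, and a divisor $E$ of degree $g-1$ that is bigeneric over it. Then $h^0(P+E)=1$, so the class of $P+E$ contains no effective divisor made of good points. Neither does $\psi(P)+E^*$. This class has degree $g$, so it is effective; hence $\psi(P)-P'+E^*$ is effective for some $P'\in C'(k_0')$. As $E^*$ is generic, translation by $\psi(P)-P'$ preserves the theta divisor in $\Pic^{g-1}(C')$. The polarization is principal, and so $\psi(P)=P'$. By symmetry, $\psi(C)=C'$.
\end{proof}

\section{Isomorphisms of curves and of Golomb spaces}\label{sect:main}
We use Zilber's theorem in the following form (\cite{zilber}; see also \cite[Fact 1.2]{ch}). Let $C,C'$ be smooth projective curves of genus at least $2$ over algebraically closed fields $k,k'$, embedded in their Jacobians by means of base points. Then a group isomorphism $J(k)\to J'(k')$ that maps $C$ onto $C'$ is the composition of the map induced by a field isomorphism $k\to k'$ and a bijective isogeny. In characteristic zero a bijective isogeny is an isomorphism, so the restriction to $C$ is induced by an isomorphism of schemes $C\to C'$.

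\begin{teor}\label{teor:sim}
Let $g\geq 2$, and let $(\phi,\Phi)$ be a similarity. There are an isomorphism of schemes $\sigma:C\to C'$ and a number $c\in\Q^\times$ such that $\Phi[D]=c[\sigma D]$ for every divisor $D$ of $C$. If the similarity is positive, $\sigma$ can be chosen equal to $\phi$ outside a countable set.
\end{teor}
\begin{proof}
Rescale $\Phi$ as in \eqref{eq:star}. By Proposition \ref{prop:pic} and Zilber's theorem, with base points $O$ and $\psi(O)$, there is an isomorphism $\sigma$ with $\sigma P=P^*$ for every good $P$. If the curves are not hyperelliptic, or if the similarity is positive, then $\sigma P=\phi P$ and $\Phi[P]=[\sigma P]$ for these points, which generate $\Pic(C)$.

In the remaining case, let $\kappa\in W'$ be the class of the hyperelliptic pencil. The homomorphism $\Pic(C)\to W'$ given by $D\mapsto[\sigma D]-\Phi[D]$ sends each good point to $0$ or to $\kappa$. Its image lies in $\Z\kappa$, so it kills the divisible group $J(k)$. Hence it is either zero or $D\mapsto(\deg D)\kappa$. In the second case $\Phi[D]=-[\iota\sigma D]$, and we replace $\sigma$ with $\iota\sigma$.
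\end{proof}

\begin{teor}\label{teor:proj}
Let $C,C'$ be smooth connected projective curves over uncountable algebraically closed fields of characteristic zero, with $C$ of genus at least $2$. For a bijection $\phi$ between their closed points, the following are equivalent:
\begin{enumerate}[(i)]
\item a finite set $A\subset C$ is the support of a principal divisor if and only if $\phi A$ is;
\item there is an isomorphism of schemes $\sigma:C\to C'$ such that $\phi P-\sigma P$ is torsion in the Jacobian for every $P$.
\end{enumerate}
In this case, $\phi=\sigma$ outside a countable set.
\end{teor}
\begin{proof}
Take $\Sigma=\Sigma'=\emptyset$. The supports of principal divisors are the supports of the linear relations among the classes $[P]$, so (ii) implies (i). If (i) holds, $\phi$ preserves ranks. Proposition \ref{prop:lin} and Theorem \ref{teor:sim} give $\lambda_P[\phi P]=c[\sigma P]$, and taking degrees we get $\lambda_P=c$. This is (ii). The last claim follows from Lemma \ref{lemma:gen}\ref{gen:two}.
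\end{proof}

For a Dedekind domain $R$, let $T(R)$ be the set of primes of finite order in the class group. Let $R^\circ:=\bigcap_{P\notin T(R)}R_P$; it is obtained from $R$ by inverting a generator of a power of each prime in $T(R)$.

\begin{teor}\label{teor:V}
Let $R,S$ be the coordinate rings of smooth connected affine curves over uncountable algebraically closed fields of characteristic zero, the first of genus at least $2$. Then $\V(R)$ and $\V(S)$ are isomorphic posets if and only if $R^\circ\simeq S^\circ$ and $|T(R)|=|T(S)|$. In particular, $\V(R)$ determines the quotient field of $R$.
\end{teor}
\begin{proof}
An order isomorphism comes from a similarity by Proposition \ref{prop:poset}, and $\phi$ maps $T(R)$ onto $T(S)$. The isomorphism $\sigma$ of Theorem \ref{teor:sim} matches the points of $C$ and $C'$ with nonzero class. The rings of the functions regular at these points are $R^\circ$ and $S^\circ$.

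Conversely, a finite set $\Delta$ lies in $\V(R)$ exactly when $\Delta\setminus T(R)$ lies in $\V(R^\circ)$. So $\V(R)$ is the product of $\V(R^\circ)$ and the poset of finite subsets of $T(R)$.
\end{proof}

For example, if $\Sigma$ is a single point of $C$ that is generic over a field of definition of $C$, then $T(R)=\emptyset$ by Lemma \ref{lemma:gen}\ref{gen:two}, and $\V(R)$ determines $R$ itself among these rings. The hypothesis on the genus cannot be dropped. In genus one, $P\mapsto[P]$ maps $U$ onto a vector space of dimension $|k|$, with countably infinite fibres; hence all affine curves of genus one over $k$ have the same poset.

The Golomb topology also sees the primes in $T(R)$.

\begin{teor}\label{teor:golomb}
Let $R,S$ be as in Theorem \ref{teor:V}. For every homeomorphism $h:G(R)\to G(S)$ there are a ring isomorphism $\rho:R\to S$ and a unit $u$ of $S$ with $h(x)=u\rho(x)$ for all nonzero $x\in R$.
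\end{teor}
\begin{proof}
We need two facts that hold for Dedekind domains with infinitely many primes and any class group. First, $V(x)\mapsto V(h(x))$ is an order isomorphism $\V(R)\to\V(S)$ \cite[Proposition 2.5]{sp}. Second, in the subspace $R\setminus P$ of $G(R)$ the cosets $x+P^n$ are clopen, and every clopen set containing $x$ contains one of them \cite[Lemma 2.1 and Proposition 3.1]{sp}. By Proposition \ref{prop:poset}, $V(h(x))=\phi V(x)$ for a positive similarity. So $h$ maps $R\setminus P$ onto $S\setminus\phi P$, continuously for the adic topologies.

Use Theorem \ref{teor:sim} to identify $C$ with $C'$. Then $R$ and $S$ lie in the same function field. After enlarging $k_0$, we may assume that $\Sigma\cup\Sigma'\subset C(k_0)$ and that $\phi$ fixes the good points. Let $\mathcal{U}$ be the group of functions whose divisor is supported in $\Sigma\cup\Sigma'$.

Fix a nonzero $x\in R$ and a good point $P\notin V(x)$. For $u\in\mathcal{U}$ and $e\in\Z$, the logarithmic differential of $ux^e/h(x)$ has only simple poles, which lie in a finite set independent of $u$ and $e$. If it is nonzero, its order at $P$ is therefore bounded. Hence there is an $m$ such that any of these functions that is congruent to $1$ modulo $P^m$ equals $1$. By continuity, there is an $n\geq m$ such that, for all $y\in x+P^n$, $u\in\mathcal{U}$ and $e\in\Z$,
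\begin{equation}\label{eq:local}
h(y)=uy^e\ \Longrightarrow\ h(x)=ux^e.
\end{equation}

For large $d$, the subsystem of $|d\Sigma|$ spanned by $x$ and $H^0(C,d\Sigma-nP)$ is base-point-free and birational. So there is a $y\in x+P^n$ whose divisor of zeros is a generic member of it, over a base field over which $x$ and $P$ are defined. The function $h(y)$ has the same zeros on $U'$, and by Lemma \ref{lemma:gen}\ref{gen:unif} they all have the same order $e\geq 1$. Thus $h(y)=uy^e$ with $u\in\mathcal{U}$. By \eqref{eq:local}, every nonzero $x\in R$ satisfies $h(x)=ux^e$ for some such pair $(u,e)$.

Fix $x_1$ with a good zero; its pair $(u,e)$ is then unique. Given any nonzero $x_2\in R$, take distinct good points $P_i\notin V(x_i)$. By the Chinese remainder theorem, there is a $y$ that is as close as we wish to $x_i$ at $P_i$, for $i=1,2$. By \eqref{eq:local}, a pair that works for $y$ works for both $x_1$ and $x_2$. Hence $h(x)=ux^e$ for all $x$, with $u$ and $e$ fixed. Since $S$ contains a function with a simple zero at a good point, $e=1$. Finally, $u=h(1)$ is a unit of $S$ and $S=uR$, so that $R=S$ under our identification.
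\end{proof}

\end{document}
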